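\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hyp}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathbb T}
\newcommand{\cp}{\mathcal P}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cm}{\mathcal M}
\newcommand{\ce}{\mathcal E}
\newcommand{\ch}{\mathcal H}
\newcommand{\ep}{\varepsilon}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Optimal rates for the invariant density of BMC]{Optimal rates for the estimation of the invariant density in bifurcating Markov chain models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
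A bifurcating Markov chain describes a trait transmitted along a binary tree. Estimators of its invariant density were known to be optimal only when the ergodic rate $\alpha$ is small enough. We determine the minimax risk for every $\alpha<1$. If the spectrum of the mean transition is confined to a compact set $\Lambda$ closed under multiplication, this risk equals, up to constants, the value of a Chebyshev-type extremal problem on $\Lambda$. The same exponent is optimal chain by chain. It is the exponent of independent sampling if and only if the part of $\Lambda$ outside an explicit disc has logarithmic capacity zero. When only $\alpha$ is constrained, the rate for $n$ generations and smoothness $s$ in dimension $d$ is $2^{-ns/(2s+d)}+\alpha^n$, and one estimator adapts to both $s$ and $\alpha$. For reversible chains with large $\alpha$, the optimal exponent is strictly better and is given by elliptic integrals.
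\end{abstract}

\maketitle

\textbf{Keywords}: Bifurcating Markov chains, density estimation, minimax rates, adaptive estimation, logarithmic capacity.

\textbf{Mathematics Subject Classification (2020)}: 62G07, 62C20, 62M05, 60J80, 31A15.

\section{Introduction}

A bifurcating Markov chain (BMC) attaches a trait to each vertex of the binary tree, the traits of two sisters being drawn given the trait of their mother. The model comes from the study of cell lineages, see Cowan \& Staudte \cite{CS} and Guyon \cite{Guyon}. Along a lineage chosen at random the trait is a Markov chain, with kernel $\cq$, invariant density $\mu$ on $\R^d$ and geometric ergodic rate $\alpha$. Estimating $\mu$ is the main step in recovering cell division rates, see Doumic, Hoffmann, Krell \& Robert \cite{DHKR}. Adaptive estimators were built by Bitseki Penda, Hoffmann \& Olivier \cite{BHO} and by Bitseki Penda \& Roche \cite{BR}. With $n$ generations and smoothness $s$ they reach, up to logarithms, the rate of independent sampling
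\[
\alpha_*^n,\qquad\text{where}\quad \alpha_*=2^{-s/(2s+d)}.
\]
These works assume $\alpha<1/2$.

When $\alpha>1/\sqrt2$, averages over the $n$-th generation fluctuate at the scale $\alpha^n$, see \cite{BD2}. Bitseki Penda \& Delmas \cite{BD} proved that the kernel estimator with bandwidth $2^{-n\gamma}$ is still asymptotically normal if $2^{d\gamma}>2\alpha^2$. They suggested that $\alpha$ acts as a second regularity parameter, and that the adaptive theory should extend to $\alpha\in(1/2,1)$, see \cite[Remark 3.7]{BD}. To our knowledge, the only available lower bound for $\mu$ is the one inherited from independent sampling. So it was not known whether a large $\alpha$ is an obstacle for all estimators or only for the kernel estimator.

\medskip

The objective of this paper is to find the optimal rates. We let the spectrum of $\cq$ on centered functions range over a compact subset $\Lambda$ of the open unit disc. For the lower bounds, $\Lambda$ is closed under multiplication, as are discs centered at $0$ and the intervals $[-\alpha,\alpha]$. We obtain the following results.
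\begin{itemize}
\item The minimax risk at a point is, up to constants,
\[
\min\Big\{\Big(\sum_{k=0}^n2^{-k}p_k^2\Big)^{s/(2s+d)}+\max_{z\in\Lambda}\Big|\sum_{k=0}^np_kz^k\Big|\ ;\ \sum_{k=0}^n p_k=1\Big\}.
\]
It is attained by a signed combination of the kernel estimators of the successive generations (Theorem \ref{thm:minimax}).
\item The $n$-th root of this quantity has a limit $\theta(\Lambda)$, which is also optimal when the chain is fixed and $n\to\infty$. An unknown additional piece of spectrum of capacity zero does not change this exponent (Theorem \ref{thm:fixed}).
\item We have $\theta(\Lambda)=\alpha_*$ if and only if $\Lambda\cap\{|z|>\alpha_*\}$ has capacity zero (Theorem \ref{thm:theta}).
\item If only $\alpha$ is constrained, the minimax rate is $\alpha_*^n+\alpha^n$, and adaptation to $(s,\alpha)$ is possible (Theorem \ref{thm:adapt}). Thus $\alpha$ is a regularity parameter, as suggested in \cite{BD}, and the rate of \cite{BR} survives exactly when $\alpha\le\alpha_*$.
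\item For reversible chains with $\alpha>\alpha_*$, we compute $\theta$. It lies strictly between $\alpha_*$ and $\alpha$ (Theorem \ref{thm:rev}).
\end{itemize}

The closest earlier results concern the estimation of a mean. Roch \& Rohe \cite{RR} showed that, for a fixed finite reversible chain with known covariances, generalized least squares restores the usual rate above the threshold $1/\sqrt2$. An\'e, Ho \& Roch \cite{AHR} found the slow rate for an Ornstein--Uhlenbeck process observed at the leaves.

Several of our tools are borrowed. Polynomial acceleration and its link with capacity are classical for linear systems \cite{DTT,Nev}. The duality between linear estimators and two-point tests follows Donoho \cite{Don}. The commutation argument of Section \ref{sec:polar} comes from adaptive filtering \cite{JN}, and the selection rules are versions of \cite{Lep,GN}. Priors built on cells that the sample visits at most once appear in \cite{RoRi}.

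\medskip

Section \ref{sec:BMC} presents the model and Section \ref{sec:main} the results. The upper and lower bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:theta} treats the extremal problem and Section \ref{sec:adapt} the adaptive estimator. The Appendix lists the facts from potential theory that we use.

\section{Bifurcating Markov chain (BMC)}\label{sec:BMC}

Let $\G_k=\{0,1\}^k$, $\T_n=\bigcup_{k\le n}\G_k$ and $\T=\bigcup_k\G_k$, and write $|u|=k$ for $u\in\G_k$. Let $\nu$ be a probability measure on $\R^d$ and $\cp$ a probability kernel from $\R^d$ to $\R^d\times\R^d$. The BMC $(X_u,u\in\T)$ is defined as follows. The trait $X_\emptyset$ has law $\nu$. Given the traits in $\T_k$, the pairs $(X_{u0},X_{u1})$, $u\in\G_k$, are independent with laws $\cp(X_u,\cdot)$. The mean transition $\cq$ is the average of the two marginals of $\cp$.

We estimate the invariant density at one point, which we take to be $0$. Fix $s>0$, $L>0$ and $M\ge1$, and set $B_t=[-t,t]^d$. Let $\ch(s,L)$ be the set of functions whose partial derivatives of order at most $\lceil s\rceil-1$ are bounded by $L$, those of the highest order being H\"older with exponent $s+1-\lceil s\rceil$ and constant $L$.

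\begin{hyp}[Regularity]\label{hyp:reg}
The kernel $\cq$ has an invariant probability measure $\mu$ with a density, also written $\mu$, in $\ch(s,L)$. Moreover $\cq(x,B_t)\le M(2t)^d$ for all $x\in\R^d$ and $t\in(0,1]$.
\end{hyp}

The second condition holds if $\cq$ has a Lebesgue density bounded by $M$; bounded densities are assumed in \cite{BR,BD}. We write $\langle\mu,f\rangle=\int f\,d\mu$, $\tilde f=f-\langle\mu,f\rangle$, and $\|f\|_2$ for the norm of $L^2(\mu)$.

\begin{hyp}[Geometric ergodicity]\label{hyp:erg}
For some $\alpha\in(0,1)$, one of the following holds.
\begin{enumerate}[(a)]
\item $\nu\le M\mu$, and $\|\cq^k\tilde f\|_2\le M\alpha^k\|f\|_2$ for all $k\ge0$ and $f\in L^2(\mu)$.
\item $\|\cq^k\tilde f\|_\infty\le M\alpha^k\|f\|_\infty$ for all $k\ge0$ and all bounded $f$.
\end{enumerate}
\end{hyp}

Condition (a) is the one of \cite{BD}, with $k_0=0$ there, and (b) is the one of \cite{BHO,BR}. We denote by $\ce_2(\alpha)$, resp.\ $\ce_\infty(\alpha)$, the class of BMC satisfying Assumption \ref{hyp:reg} and (a), resp.\ (b).

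Let $\Sp(\cq)$ be the spectrum of $\cq$ on the centered complex functions of $L^2(\mu)$. Throughout, $\Lambda$ is a non-empty compact subset of the open unit disc, invariant under conjugation. We set $\alpha_\Lambda=\max_\Lambda|z|$, and we call $\Lambda$ \emph{multiplicative} if $zz'\in\Lambda$ for all $z,z'\in\Lambda$. We write $\|p\|_E=\sup_E|p|$ and $D_\rho=\{z\in\mathbb C;\,|z|\le\rho\}$.

\begin{hyp}[Location of the spectrum]\label{hyp:spec}
We have $\nu\le M\mu$, and for all real polynomials $p$ and all $f\in L^2(\mu)$:
\[
\|p(\cq)\tilde f\|_2\le M\|p\|_\Lambda\|f\|_2 .
\]
\end{hyp}

We denote by $\cm(\Lambda)$ the class of BMC satisfying Assumptions \ref{hyp:reg} and \ref{hyp:spec}.

\begin{rem}\label{rem:spec}
The last inequality holds with $M=1$ if $\cq$ is a normal operator and $\Sp(\cq)\subset\Lambda$. This covers reversible chains of ergodic rate $\alpha$, with $\Lambda=[-\alpha,\alpha]$. For an arbitrary $\cq$, the holomorphic functional calculus shows that it holds for some $M$ as soon as $\Lambda$ is a neighbourhood of $\Sp(\cq)$.
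\end{rem}

\section{Main results}\label{sec:main}

\subsection{The minimax risk}

Let $K$ be a bounded function supported in $B_1$, with integral $1$ and vanishing moments of orders $1,\dots,\lceil s\rceil-1$. For $h\in(0,1]$ and a real polynomial $p(z)=\sum p_kz^k$, we set:
\[
f_h=h^{-d}K(\cdot/h),\qquad S_k(f)=2^{-k}\sum_{u\in\G_k}f(X_u),\qquad \widehat\mu_{p,h}=\sum_kp_kS_k(f_h).
\]
The kernel estimator over $\G_n$ corresponds to $p=z^n$. We also set:
\[
r=2^{-1/2},\qquad\beta=\frac{2s}{2s+d},\qquad \|p\|_\circ=\Big(\sum_k2^{-k}p_k^2\Big)^{1/2}.
\]
Thus $\alpha_*=r^\beta$, and $\|p\|_\circ$ is the quadratic mean of $p$ on the circle $|z|=r$.

Suppose that we observe $(X_u,|u|\in I)$, where $I$ is a non-empty finite set of generations. Let $\Pi_I$ be the set of real polynomials $p=\sum_{k\in I}p_kz^k$ with $p(1)=1$. We define:
\[
R_I(\Lambda)=\inf_{\widehat\mu}\sup_{\cm(\Lambda)}\E|\widehat\mu-\mu(0)|
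\qquad\text{and}\qquad
\boxed{\tau_I(\Lambda)=\min_{p\in\Pi_I}\big(\|p\|_\circ^\beta+\|p\|_\Lambda\big).}
\]
The infimum is over all estimators based on this observation; they may use the genealogy. For $I=\{0,\dots,n\}$ we write $\Pi_n$ and $\tau_n$.

\begin{thm}[Minimax risk]\label{thm:minimax}
There are constants $0<c<C<\infty$, which do not depend on $I$, such that the following holds.
\begin{enumerate}[(i)]
\item If $p$ attains $\tau_I(\Lambda)$ and $h^s=\|p\|_\circ^\beta/2$, then $\E[(\widehat\mu_{p,h}-\mu(0))^2]^{1/2}\le C\tau_I(\Lambda)$ on $\cm(\Lambda)$.
\item If $\Lambda$ is multiplicative, then $c\,\tau_I(\Lambda)\le R_I(\Lambda)\le C\tau_I(\Lambda)$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:least}
For $I=\{n\}$ we have $\tau_I=\alpha_*^n+\alpha_\Lambda^n$. So the kernel estimator is optimal when a single generation is observed.

The lower bound uses only stationary chains with conditionally independent sisters, for which $\cq$ is normal and has a bounded density with respect to $\mu$. They are reversible if $\Lambda\subset\R$. Each of them satisfies Assumptions 2.4, 3.1 and 3.2 of \cite{BD}, although the bound on the density depends on $I$.
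\end{rem}

\subsection{The optimal rate for a fixed chain}

We check in Section \ref{sec:theta} that the limit
\[
\theta(\Lambda)=\lim_{n\to\infty}\tau_n(\Lambda)^{1/n}
\]
exists. The next result shows that this exponent does not come from letting the chain vary with $n$. Recall that a set is \emph{polar} if it has logarithmic capacity zero. Countable sets are polar.

\begin{thm}[Fixed chain]\label{thm:fixed}
Consider sequences of estimators $\widehat\mu_n$ based on $(X_u,u\in\T_n)$.
\begin{enumerate}[(i)]
\item There is such a sequence, depending only on $\Lambda$, $s$ and $K$, with the following property. If the BMC belongs to $\ce_2(\alpha)$ for some $\alpha<1$, $L$ and $M$, and if $\Sp(\cq)\setminus\Lambda$ is polar, then a.s.:
\[
\limsup_{n\to\infty}|\widehat\mu_n-\mu(0)|^{1/n}\le\theta(\Lambda).
\]
\item Let $\Lambda$ be multiplicative. For every such sequence there is a BMC in $\cm(\Lambda)$, with $\cq$ normal and $\Sp(\cq)\subset\Lambda$, such that with probability at least $1/4$:
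\[
\limsup_{n\to\infty}|\widehat\mu_n-\mu(0)|^{1/n}\ge\theta(\Lambda).
\]
\end{enumerate}
\end{thm}

\begin{thm}[Capacity criterion]\label{thm:theta}
We have $\alpha_*\le\theta(\Lambda)\le\max(\alpha_*,\alpha_\Lambda)$. Moreover:
\begin{enumerate}[(i)]
\item $\theta(\Lambda)=\alpha_*$ if and only if $\Lambda\setminus D_{\alpha_*}$ is polar.
\item If $\alpha_\Lambda>\alpha_*$, then $\theta(\Lambda)=\alpha_\Lambda$ if and only if $\Lambda$ contains the circle $|z|=\alpha_\Lambda$.
\end{enumerate}
\end{thm}

\subsection{Adaptation to the smoothness and to the ergodic rate}

For $n\ge1$, let $J$ be the largest integer with $n2^J\le2^n$. Set $\sigma_j=A_0(n2^{j-n})^{1/2}$, where $A_0$ is a constant. Intersect $[0,M]$ successively with the intervals of center $S_n(f_{2^{-j/d}})$ and radius $3\sigma_j$, for $j=J,J-1,\dots,0$. Let $\widehat\mu_n^{\rm ad}$ be the midpoint of the last non-empty set obtained.

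\begin{thm}[Adaptation]\label{thm:adapt}
Let $\alpha\in(0,1)$ and $M\ge2/\alpha$, and let $\ce$ be $\ce_2(\alpha)$ or $\ce_\infty(\alpha)$.
\begin{enumerate}[(i)]
\item The minimax risk over $\ce$ is of order $\alpha_*^n+\alpha^n$, whether $\G_n$ or $\T_n$ is observed.
\item If $A_0$ is large enough, in terms of $M$, $K$ and $d$ only, then:
\[
\sup_{\ce}\E|\widehat\mu_n^{\rm ad}-\mu(0)|\le C\big((n2^{-n})^{s/(2s+d)}+\alpha^n\big).
\]
\item For every sequence of estimators based on $\T_n$, there is a BMC in $\ce_\infty(\alpha)$, for which $\cp$ and $\cq$ have Lebesgue densities bounded by $1$, such that with probability at least $1/2$ the error exceeds $c\alpha^n$ for infinitely many $n$.
\end{enumerate}
\end{thm}

The estimator $\widehat\mu_n^{\rm ad}$ uses neither $\alpha$ nor $L$, and it uses $s$ only through the order of $K$. The factor $n$ is the usual price of pointwise adaptation to $s$, see \cite{Lep}. Adaptation to $\alpha$ costs only a constant.

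\subsection{Application to reversible chains}

By Remarks \ref{rem:spec} and \ref{rem:least}, the minimax risk over the reversible chains of $\ce_2(\alpha)$ is of order $\tau_n([-\alpha,\alpha])$. This is of order $\alpha_*^n$ when $\alpha\le\alpha_*$. For $\alpha>\alpha_*$, set $A=\alpha+1/(2\alpha)\in(\sqrt2,3/2)$ and, for $c\in[\sqrt2,A]$:
\[
\phi_c(w)=\left|\frac{w^2-c^2}{(w^2-2)(w^2-A^2)}\right|^{1/2},\qquad a_1(c)=\int_A^{3/2}\phi_c,\qquad a_2(c)=\int_{\sqrt2}^c\phi_c.
\]

\begin{thm}[Reversible chains]\label{thm:rev}
Let $\alpha\in(\alpha_*,1)$. The equation $d\,a_1(c)=2s\,a_2(c)$ has a unique solution $c\in(\sqrt2,A)$, and:
\[
\theta([-\alpha,\alpha])=\mathrm e^{-a_1(c)}\in(\alpha_*,\alpha).
\]
\end{thm}

\begin{rem}
Take $d=1$, $s=2$ and $\alpha=0.9$, as in the simulations of \cite{BD}, and let $N=2^n$. Numerically, the minimax rate over reversible chains is about $N^{-0.315}$. It is about $N^{-0.152}$ from the last generation alone, and $N^{-0.4}$ for independent data. We do not know whether the reversible exponent stays the same when the local bound of Assumption \ref{hyp:reg} is strengthened to a uniform bound on the transition density.
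\end{rem}

\section{Proof of the upper bounds in Theorems \ref{thm:minimax} and \ref{thm:fixed}}\label{sec:upper}

\subsection{A second moment bound}

For $g$ bounded, set $\Delta_0(g)=g(X_\emptyset)$ and $\Delta_j(g)=S_j(g)-S_{j-1}(\cq g)$ for $j\ge1$. Given the traits in $\T_{j-1}$, $\Delta_j(g)$ is the average of the $2^{j-1}$ independent centered variables $\frac12(g(X_{u0})+g(X_{u1}))-\cq g(X_u)$, whose variances are at most $\cq(g^2)(X_u)$. Hence increments with different indices are orthogonal, and:
\begin{equation}\label{eq:mart}
S_k(g)=\sum_{j=0}^k\Delta_j(\cq^{k-j}g),\qquad \E[\Delta_j(g)^2]\le2^{1-j}\langle\nu,\cq^j(g^2)\rangle.
\end{equation}
Assumption \ref{hyp:reg} and Taylor's formula give:
\begin{equation}\label{eq:fh}
|\langle\mu,f_h\rangle-\mu(0)|\le Ch^s,\quad\|\cq f_h\|_\infty\le C,\quad\|f_h\|_2^2\le\|\cq(f_h^2)\|_\infty\le Ch^{-d}.
\end{equation}

\begin{lem}\label{lem:var}
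Let $\rho\in(0,1)$. There is a constant $C$ such that on $\cm(\Lambda)$, for all $n$, $p\in\Pi_n$ and $h\le\rho^n$:
\[
\E[(\widehat\mu_{p,h}-\mu(0))^2]^{1/2}\le C\big(h^s+h^{-d/2}\|p\|_\circ+\|p\|_\Lambda\big).
\]
\end{lem}

\begin{proof}
Set $p^{[j]}(z)=\sum_{k\ge j}p_kz^{k-j}=p_j+zp^{[j+1]}(z)$. Since $p(1)=1$, \eqref{eq:mart} gives:
\[
\widehat\mu_{p,h}-\langle\mu,f_h\rangle=\sum_{j=0}^n\Delta_j\big(p_j\tilde f_h+p^{[j+1]}(\cq)\,\cq\tilde f_h\big).
\]
We apply Assumption \ref{hyp:spec} to $\cq f_h$ and use \eqref{eq:mart} and \eqref{eq:fh}. The second moment of this sum is at most:
\[
Ch^{-d}\|p\|_\circ^2+C\sum_{j=1}^nr^{2j}\|p^{[j]}\|_\Lambda^2 .
\]
Let $t=\rho^{-d/2}>1$, and notice that $r^k|p_k|\le\|p\|_\circ$. If $|z|\le tr$, then:
\[
r^j|p^{[j]}(z)|\le\|p\|_\circ\sum_{k=j}^nt^{k-j}\le Ct^{n-j}\|p\|_\circ.
\]
If $|z|>tr$, we write $z^jp^{[j]}(z)=p(z)-\sum_{k<j}p_kz^k$ and get:
\[
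r^j|p^{[j]}(z)|\le t^{-j}|p(z)|+\|p\|_\circ\sum_{k<j}t^{k-j}\le t^{-j}|p(z)|+C\|p\|_\circ.
\]
Thus $r^j\|p^{[j]}\|_\Lambda\le Ct^{-j}(\|p\|_\Lambda+t^n\|p\|_\circ)$ for $j\le n$. We conclude by summing over $j$, using $t^n\le h^{-d/2}$, and adding the bias from \eqref{eq:fh}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimax} (i)}

Let $n=\max I$ and $\bar\alpha=\max(\alpha_*,\alpha_\Lambda)$. Comparison with $z^n$ gives $\tau_I\le2\bar\alpha^n$, so that $h\le\bar\alpha^{n/s}$. Since $h^{-d/2}\|p\|_\circ=2^{1/\beta}h^s$, Lemma \ref{lem:var} gives the result. \qed

\subsection{Proof of Theorem \ref{thm:fixed} (i)}\label{sec:polar}

A polynomial of small degree can cancel a polar set, and we let the data choose this polynomial. Write $\theta=\theta(\Lambda)$, $h=\theta^{n/s}$ and $|p|_1=\sum|p_k|$.

\medskip
\textbf{The estimator.} For each $i\ge3$, by \eqref{eq:tn} below, we can fix $m_i$ and $q_i\in\Pi_{m_i}$ such that:
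\[
\max(\|q_i\|_{D_r}^\beta,\|q_i\|_\Lambda)<\theta^{m_i(1-1/i)}.
\]
Set $k=\lfloor n/i\rfloor$, $P=q_i^{\lfloor(n-2k)/m_i\rfloor}$ and $\ep_{n,i}=\mathrm e^k\theta^{n(1-3/(\beta i))}$. Let $A_{n,i}$ be the compact set of $x\in\R$ for which there is $\chi\in\Pi_k$ with:
\[
|\chi|_1\le\mathrm e^k\quad\text{and}\quad|\widehat\mu_{z^j\chi P,h}-x|\le n^2\ep_{n,i}\quad\text{for }0\le j\le k.
\]
Let $\widehat\mu_n$ be the smallest element of the last non-empty set among $A_{n,3}\cap\dots\cap A_{n,i}$, $3\le i\le n$, and $0$ if there is none.

Let $x,x'\in A_{n,i}$, with polynomials $\chi,\chi'$. Then $\widehat\mu_{\chi\chi'P,h}=\sum_j\chi'_j\widehat\mu_{z^j\chi P,h}$ is within $n^2\mathrm e^k\ep_{n,i}$ of $x$, and by symmetry also of $x'$. So $A_{n,i}$ has diameter at most $2n^2\mathrm e^k\ep_{n,i}$.

We show below that, for each $i$, a.s.\ $\mu(0)\in A_{n,i}$ for all large $n$. Then also $\widehat\mu_n\in A_{n,i}$ for all large $n$. Hence the upper limit in the theorem is at most $\mathrm e^{2/i}\theta^{1-3/(\beta i)}$, and we let $i\to\infty$.

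\medskip
\textbf{The set $A_{n,i}$ contains $\mu(0)$.} The compact set
\[
F=\{z\in\Sp(\cq);\ |q_i(z)|\ge\theta^{m_i(1-1/i)}\}\subset D_\alpha
\]
does not meet $\Lambda$, so it is polar. Let $B=2/(1-\alpha)$, and take $\delta\in(0,1)$ with $\delta^{1/(2iB)}|q_i|_1\le\theta$. Lemma \ref{lem:polar} provides $l\ge1$ and $g\in\Pi_l$ with $|g|_1\le B^l$ and $|g|<\delta^l$ on $F$. The polynomial $\chi=g^{\lfloor k/(Bl)\rfloor}$ belongs to $\Pi_k$, and $|\chi|_1\le B^{k/B}\le\mathrm e^k$.

The open sets $\{|q_i|<\theta^{m_i(1-1/i)}\}$ and $\{|g|<\delta^l\}$ cover $\Sp(\cq)$. So they cover a compact neighbourhood $\Lambda'$ of $\Sp(\cq)$, invariant under conjugation and contained in the open unit disc. By Remark \ref{rem:spec}, the chain belongs to $\cm(\Lambda')$ for some $M$.

Let $p=z^j\chi P$ with $j\le k$, and let $n$ be large. On the part of $\Lambda'$ in the first open set, $|p|\le C\mathrm e^k\theta^{n(1-3/i)}$. On the part in the second one, $|p|\le\delta^{n/(2iB)}|q_i|_1^n\le\theta^n$. Finally:
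\[
h^{-d/2}\|p\|_\circ\le C\theta^{n(1-1/\beta)}\mathrm e^k\theta^{n(1-3/i)/\beta}=C\ep_{n,i}.
\]
By Lemma \ref{lem:var} and Markov's inequality, $\PP(\mu(0)\notin A_{n,i})\le C(k+1)n^{-4}$. The Borel--Cantelli lemma ends the proof. \qed

\section{Proof of the lower bounds in Theorems \ref{thm:minimax} and \ref{thm:fixed}}\label{sec:lower}

In this section $\Lambda$ is multiplicative, so $0\in\Lambda$. We first build a hidden Markov model in which a change of $\mu(0)$ is masked by a change of the hidden state of the root. We then encode the hidden state in the trait, so that the trait is itself a BMC.

Fix a smooth function $b$ supported in $B_1$, with $|b|\le1$, $b(0)=1$ and $\int b=0$. Fix a positive smooth density $\mu_0$, with bounded derivatives and constant on $B_1$. Replacing $\mu_0$ by $R^{-d}\mu_0(\cdot/R)$ with $R$ large, we may assume that $\|\mu_0\|_\infty\le2^{-d-1}$ and that:
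\begin{equation}\label{eq:holder}
\mu_0+\eta\,b(\cdot/h)\in\ch(s,L)\quad\text{for all }h\in(0,1]\text{ and }0\le\eta\le\mu_0(0)h^s.
\end{equation}

\subsection{A hidden Markov model}

\begin{lem}\label{lem:block}
Given $I$, set $\ep=\tau_I(\Lambda)/2\le1$ and $h=\ep^{1/s}$. There are a finite-dimensional torus $H$, a random walk on $H$ whose steps have a bounded density, and a function $y:H\to\R$, with the following properties.
\begin{enumerate}[(i)]
\item The eigenvalues of the walk on the non-trivial characters of $H$ belong to $\Lambda$.
\item Under the Haar measure, $y$ is symmetric and has variance $1$.
\item Let $(Z_u)$ be the stationary walk indexed by $\T$, with independent steps. Let $a\ge0$, and let $g_u$ be functions with $\int g_u\mu_0=0$ and $\|g_u\|_\infty+a\le1/2$. Given $Z$, draw $(V_u,|u|\in I)$ independently with densities:
\[
\mu_0\,\big(1+g_u+a\,b(\cdot/h)\sin(y(Z_u)+\vartheta)\big).
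\]
Then the laws of $V$ for $\vartheta=0$ and for $\vartheta=\ep/2$ are at total variation distance at most $3/8$.
\end{enumerate}
\end{lem}

\begin{proof}
\textbf{Duality.} For $p\in\Pi_I$, either $\|p\|_\Lambda\ge\ep$ or $\|p\|_\circ^\beta\ge\ep$. In the second case $h^{-d/2}\|p\|_\circ\ge\ep$. By homogeneity, for all $p\in\R^I$:
\[
\ep\sum_{k\in I}p_k\le\|p\|_\Lambda+h^{-d/2}\|p\|_\circ.
\]
The right-hand side is the support function of the sum of two compact convex sets: the convex hull of $\{(\re(\xi\lambda^k))_{k\in I};\,|\xi|=1,\,\lambda\in\Lambda\}$ and the ellipsoid $\{e;\,h^d\sum2^ke_k^2\le1\}$. So the vector $(\ep,\dots,\ep)$ belongs to this sum. That is, there are finitely many $\lambda_i\in\Lambda$, $|\xi_i|=1$ and $w_i\ge0$, with $\sum w_i=1$, such that:
\begin{equation}\label{eq:dual}
\ep=\sum_iw_i\re(\xi_i\lambda_i^k)+e_k\quad\text{for }k\in I,\qquad h^d\sum_{k\in I}2^ke_k^2\le1.
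\end{equation}

\textbf{A Gaussian field.} Let $W^i_\emptyset$ and $G^i_u$ be independent complex variables, each with independent standard Gaussian real and imaginary parts. For $v$ a child of $u$, set:
\[
W^i_v=\lambda_iW^i_u+(1-|\lambda_i|^2)^{1/2}G^i_v,\qquad\text{and}\qquad Y_u=\sum_i\sqrt{w_i}\,\re W^i_u.
\]
We first prove (iii) with $Y_u$ in place of $y(Z_u)$.

The field $\bar W^i_u=W^i_u+\frac12\sqrt{w_i}\,\xi_i\lambda_i^{|u|}$ satisfies the same recursion as $W$, from a shifted root. The Kullback--Leibler divergence between their laws is therefore $\sum w_i/8=1/8$. Define $\bar Y$ from $\bar W$ as $Y$ from $W$. By \eqref{eq:dual}:
\[
Y_u+\ep/2=\bar Y_u+e_{|u|}/2\quad\text{for }|u|\in I.
\]
Compare the law of $(\bar W,V)$ for $\vartheta=\ep/2$ with the law of $(W,V)$ for $\vartheta=0$. For a given value of the field, the two densities of $V_u$ are at least $\mu_0/2$, and they differ by at most $\mu_0\mathbf 1_{B_h}|e_{|u|}|/4$. Since $\mu_0(B_h)\le h^d$, their $\chi^2$ divergence is at most $h^de_{|u|}^2/8$. By the chain rule and \eqref{eq:dual}, the Kullback--Leibler divergence between the two joint laws is at most $1/4$. By Pinsker's inequality, the two laws of $V$ are at distance at most $8^{-1/2}<3/8$.

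\textbf{The torus.} Let $H$ be a product of unit circles, with coordinates $z^{i,l}$ for $1\le l\le\ell$. At each step the coordinates are multiplied by independent variables, the one for $z^{i,l}$ having the Poisson density $\xi\mapsto(1-|\lambda_i|^2)/|\xi-\lambda_i|^2$. The $k$-th moment of this density is $\lambda_i^k$ for $k\ge0$. So the eigenvalue of a non-trivial character is a non-empty product of numbers $\lambda_i$ and $\bar\lambda_i$, which gives (i). The function
\[
y(z)=\sqrt{2/\ell}\,\sum_{i,l}\sqrt{w_i}\,\re z^{i,l}
\]
satisfies (ii).

If $u$ and $v$ are $k$ and $k'$ generations below their last common ancestor, the fields $y(Z)$ and $Y$ both have covariance $\sum w_i\re(\lambda_i^k\bar\lambda_i^{k'})$ at $(u,v)$. By the central limit theorem, $(y(Z_u),|u|\in I)$ converges in law to $(Y_u,|u|\in I)$ as $\ell\to\infty$. At each point, the density of $V$ with respect to the product of copies of $\mu_0$ is the expectation of a function of this vector. These functions are bounded and Lipschitz, uniformly in the point and in $(g_u)$, $a$ and $\vartheta$. Hence the law of $V$ converges in total variation, uniformly in these parameters, and (iii) holds for $\ell$ large.
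\end{proof}

\subsection{From hidden Markov models to BMC}

\begin{prop}\label{prop:prior}
Let $(I_k)$ be either a single set $I_1$, or a sequence $I_1,I_2,\dots$ such that $\tau_{I_k}$ is non-increasing and tends to $0$. There is a prior on $\cm(\Lambda)$, carried by chains with $\cq$ normal and $\Sp(\cq)\subset\Lambda$, such that for every $m$ and every estimator $\widehat\mu$ based on $(X_u,|u|\in I_m)$:
\[
\PP\big(|\widehat\mu-\mu(0)|\ge2^{-m-6}\mu_0(0)\,\tau_{I_m}\big)\ge1/4,
\]
where $\PP$ is the joint law of the model and of the data.
\end{prop}

\begin{proof}
\textbf{The invariant densities.} For each $k$, let $\ep_k$, $h_k$, $H_k$ and $y_k$ be given by Lemma \ref{lem:block} for $I_k$. Let $H=\prod_kH_k$, with Haar measure $\gamma$, and let $Q_H$ be the kernel of the product walk. For bits $\omega_k\in\{0,1\}$ and $z=(z^k)\in H$, we define the probability density:
\[
\pi_z=\mu_0\,\Big(1+\sum_k2^{-k-1}b(\cdot/h_k)\sin\big(y_k(z^k)+\omega_k\ep_k/2\big)\Big).
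\]
It lies between $\mu_0/2$ and $3\mu_0/2$. Since $y_k$ is symmetric:
\[
\mu^\omega:=\int\pi_z\,\gamma(dz)=\mu_0+\sum_k\omega_k\eta_k\,b(\cdot/h_k),
\]
with $\eta_k=2^{-k-1}\mu_0(0)\sin(\ep_k/2)\int\cos y_k\,d\gamma$. As $\cos y\ge1-y^2/2$, we have:
\begin{equation}\label{eq:eta}
2^{-k-4}\mu_0(0)\ep_k\le\eta_k\le2^{-k}\mu_0(0)h_k^s.
\end{equation}
By \eqref{eq:holder} and convexity, $\mu^\omega\in\ch(s,L)$.

\textbf{The cells.} Let $N_m$ be the number of individuals in the generations of $I_m$. Choose integers $R_k$ and numbers $\delta_k>0$ such that, for all $m$:
\begin{equation}\label{eq:coll}
N_m^2\Big(\delta_m^d+\sum_{k\ge m}R_k^{-1}\Big)\le\frac1{32}.
\end{equation}
The functions $\mu^\omega/\mu_0\ge1/2$ are uniformly equicontinuous. So we may also require that, for all $\omega$ and all cubes $\mathcal C$ of side at most $\delta_m$:
\begin{equation}\label{eq:flat}
\|\mu^\omega(\cdot\,|\,\mathcal C)-\mu_0(\cdot\,|\,\mathcal C)\|_{\rm TV}\le\frac1{32N_m}.
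\end{equation}

Partition $\R^d\setminus\{0\}$ into dyadic cubes whose side is at most their distance to $0$ in the sup norm. Each of them meets finitely many of the sets $B_{h_k}$. By subdividing, we obtain cells $\mathcal C_j$ such that those meeting $B_{h_k}$ have side at most $\delta_k$. The \emph{level} $k(j)$ of $\mathcal C_j$ is the number of sets $B_{h_k}$ that it meets.

On $\mathcal C_j$, the density $\pi_z$ involves only the $z^k$ and $\omega_k$ with $k\le k(j)$. Hence, under the probability measure
\[
\gamma_j(dz)=\pi_z(\mathcal C_j)\,\gamma(dz)/\mu^\omega(\mathcal C_j),
\]
the coordinates $z^k$ with $k>k(j)$ are Haar distributed, and independent of each other and of the first ones.

\textbf{The encoding.} Equip
\[
E_j=\R/\mathbb Z\times\prod_{k>k(j)}\big(H_k\times\{1,\dots,R_k\}\big)
\]
with the uniform law. Since $\mu^\omega$ has no atoms, there is a measurable map $F_j:\mathcal C_j\to E_j$ which carries $\mu^\omega(\cdot\,|\,\mathcal C_j)$ to this law. Let $\psi_j$ carry the uniform law on $\R/\mathbb Z$ to the law of $(z^k)_{k\le k(j)}$ under $\gamma_j$. We choose $F_j$ and $\psi_j$, and the conditional laws given their values, as functions of $\omega_1,\dots,\omega_{k(j)}$ only.

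Take \emph{keys} $\kappa_j\in\R/\mathbb Z$ and $\kappa_{k,l}\in H_k$. For $x\in\mathcal C_j$ with $F_j(x)=(t,(a_k,l_k)_{k>k(j)})$, set:
\[
\zeta(x)=\big(\psi_j(t+\kappa_j),\ (a_k\kappa_{k,l_k})_{k>k(j)}\big)\in H,
\]
and define $\zeta(0)$ arbitrarily. For $z\in H$, let $\Gamma_z$ be the law of the point $x$ produced as follows.
\begin{enumerate}[1.]
\item Draw $V$ with density $\pi_z$, and let $\mathcal C_j$ be its cell.
\item Draw $t'$ from the uniform law conditioned on $\psi_j(t')=(z^k)_{k\le k(j)}$. Draw independent uniform labels $l_k\in\{1,\dots,R_k\}$.
\item Set $t=t'-\kappa_j$, and $a_k=z^k\kappa_{k,l_k}^{-1}$ for $k>k(j)$.
\item Draw $x$ from $\mu^\omega(\cdot\,|\,\mathcal C_j)$ conditioned on $F_j(x)=(t,(a_k,l_k)_{k>k(j)})$.
\end{enumerate}
Suppose that $z$ has law $\gamma$. Given $j$, it has law $\gamma_j$, so $(t,(a_k,l_k))$ is uniform on $E_j$. Hence, whatever the keys, $x$ has law $\mu^\omega$ and $\zeta(x)=z$ a.s.

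\textbf{The BMC.} We define:
\[
\cq(x,\cdot)=\int Q_H(\zeta(x),dz)\,\Gamma_z,\qquad\cp(x,\cdot)=\cq(x,\cdot)^{\otimes2},\qquad\nu=\mu^\omega.
\]
The measure $\mu^\omega$ is invariant. The map $Ug=g\circ\zeta$ is an isometry from $L^2(\gamma)$ into $L^2(\mu^\omega)$, and $\cq=UQ_HU^*$. The characters form an orthonormal basis of eigenfunctions of $Q_H$. By Lemma \ref{lem:block} (i) and multiplicativity, $\cq$ is normal and $\Sp(\cq)\subset\Lambda$. It is self-adjoint if $\Lambda\subset\R$.

We have $\cq(x,\mathcal C_j)\le\frac32\mu_0(\mathcal C_j)$, and the cells meeting $B_t$ lie in $B_{2t}$. Thus $\cq(x,B_t)\le(2t)^d$, and the chain belongs to $\cm(\Lambda)$. In the case of a single set $I_1$, the kernel $Q_H$ has a bounded density $q_H$. Then $\cq$ has the bounded density $q_H(\zeta(x),\zeta(x'))$ with respect to $\mu^\omega$, as stated in Remark \ref{rem:least}.

The chain can be generated by running the stationary walk $(Z_u)$ on $H$, and then applying Steps 1--4 to each $Z_u$ independently. Under the prior, the bits and the keys are independent and uniform.

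\textbf{The bit $\omega_m$ cannot be tested.} Fix $m$ and all the bits, and average over the keys. Consider the individuals with $|u|\in I_m$. Call the draws \emph{good} if no cell of level at least $m$ is drawn twice, and if for each $k\ge m$ the labels $l_k$ are distinct. Since $\pi_z\le1$, \eqref{eq:coll} shows that this fails with probability at most $1/32$.

Condition on $Z$, on the draws of Steps 1--2, and on the keys $\kappa_j$ with $k(j)<m$ and $\kappa_{k,l}$ with $k<m$. Consider the variables $a_k$ with $k\ge m$, and the variables $t$ of the individuals in cells of level at least $m$. If the draws are good, each of these variables carries its own key, so they are independent and uniform. Replacing them by fresh independent uniform variables thus changes the law of the data by at most $1/32$ in total variation.

After this replacement there are two cases.
\begin{itemize}
\item If $V_u$ lies in a cell $\mathcal C_j$ of level at least $m$, then $X_u$ is an independent draw from $\mu^\omega(\cdot\,|\,\mathcal C_j)$. By \eqref{eq:flat}, we may use $\mu_0(\cdot\,|\,\mathcal C_j)$ instead, at a total cost of $1/32$.
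\item Otherwise $X_u$ is obtained from $V_u$, $(Z_u^k)_{k<m}$ and auxiliary randomness, by a rule which does not involve $\omega_m$.
\end{itemize}
So the law of the data is within $1/16$ of the image of the law of $(V_u,(Z^k_u)_{k<m})_{|u|\in I_m}$ by a Markov kernel which does not depend on $\omega_m$.

We apply Lemma \ref{lem:block} (iii) conditionally on $(Z^k)_{k\ne m}$, with $a=2^{-m-1}$. The laws of the data for $\omega_m=0$ and for $\omega_m=1$ are therefore at distance at most $3/8+2/16=1/2$. The two values of $\mu^\omega(0)$ differ by $\eta_m$ and do not depend on the keys. Hence every estimator has error at least $\eta_m/2$ with probability at least $1/4$. We conclude with \eqref{eq:eta}.
\end{proof}

\subsection{Conclusion}

Theorem \ref{thm:minimax} (ii) follows from Proposition \ref{prop:prior} with the single set $I_1=I$.

For Theorem \ref{thm:fixed} (ii), take $I_k=\{0,\dots,k^2\}$. By Fatou's lemma, the events of Proposition \ref{prop:prior} occur for infinitely many $m$ with probability at least $1/4$. By Fubini's theorem, this remains true for some fixed value of the bits and of the keys. Finally, $(2^{-m}\tau_{m^2})^{1/m^2}$ tends to $\theta(\Lambda)$. \qed

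\section{Proof of Theorems \ref{thm:theta} and \ref{thm:rev}}\label{sec:theta}

Set $t_n=\min_{p\in\Pi_n}\max(\|p\|_{D_r}^\beta,\|p\|_\Lambda)$. Multiplying polynomials gives $t_{n+m}\le t_nt_m$. Since $\|p\|_\circ\le\|p\|_{D_r}\le\sqrt{n+1}\,\|p\|_\circ$ on $\Pi_n$, Fekete's subadditive lemma shows that $\theta=\theta(\Lambda)$ exists and that:
\begin{equation}\label{eq:tn}
\theta=\lim_nt_n^{1/n}=\inf_{n\ge1}t_n^{1/n}.
\end{equation}
For $p$ of degree at most $n$, the maximum principle applied to $p(z)/z^n$ gives:
\begin{equation}\label{eq:growth}
\|p\|_{D_{\rho'}}\le(\rho'/\rho)^n\|p\|_{D_\rho}\quad\text{for }0<\rho\le\rho'.
\end{equation}
In particular $\|p\|_{D_\rho}\ge\rho^n$ for $p\in\Pi_n$ and $\rho\le1$.

\subsection{Proof of Theorem \ref{thm:theta}}

Write $\alpha=\alpha_\Lambda$. The last inequality gives $\theta\ge r^\beta=\alpha_*$. The choice $p=z^n$ gives $\theta\le\max(\alpha_*,\alpha)$.

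\medskip
\textbf{Proof of (i).} Assume that $\Lambda\setminus D_{\alpha_*}$ is polar. Let $\rho\in(\alpha_*,1)$ and $j\ge1$. Let $g\in\Pi_l$ be given by Lemma \ref{lem:polar} for $F=\Lambda\cap\{|z|\ge\rho\}$ and $\delta=\rho^j$. The polynomial $z^{jl}g$ shows that $t_{(j+1)l}\le(\rho^jB)^l$. So $\theta\le(\rho^jB)^{1/(j+1)}$, and we let $j\to\infty$ and then $\rho\to\alpha_*$.

Conversely, assume that $\theta=\alpha_*$, and let $E=\Lambda\cup D_{\alpha_*}$. We use the notation $\Omega$ and $g_E$ of the Appendix. If $p$ attains $t_n$, then $\|p\|_{D_r}\le r^{n+o(n)}$, and \eqref{eq:growth} gives $\|p\|_E\le\alpha_*^{n+o(n)}$. By (P2), $g_E(1)\ge\log(1/\alpha_*)$.

By (P1), the function $\log(|z|/\alpha_*)-g_E$ is harmonic and non-negative on $\Omega$. It vanishes at $1$, hence everywhere. So $g_E$ has a positive limit at every point of $F=\partial\Omega\setminus D_{\alpha_*}$, and $F$ is polar by (P1). By (P3), the set $\{|z|>\alpha_*\}\setminus F$ is connected. It contains $\Omega$ and avoids $\partial\Omega$, so it equals $\Omega$. Therefore $\Lambda\setminus D_{\alpha_*}\subset F$ is polar.

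\medskip
\textbf{Proof of (ii).} If $\Lambda$ contains the circle, then $\|p\|_\Lambda=\|p\|_{D_\alpha}\ge\alpha^n$ on $\Pi_n$, and $\theta=\alpha$.

Otherwise, let $E=\Lambda\cup D_r$. The function $g_E-\log(|z|/\alpha)$ is harmonic and non-negative on $\{|z|>\alpha\}$. It has a positive limit at each point of the circle outside $\Lambda$, so it is positive at $1$. By (P2), there are $k$ and $q\in\Pi_k$ with $\|q\|_E<\alpha^k$. For $j$ large, $p=z^jq$ satisfies $\|p\|_\Lambda<\alpha^{j+k}$ and $\|p\|_{D_r}^\beta\le\alpha_*^j<\alpha^{j+k}$. By \eqref{eq:tn}, $\theta<\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:rev}}

The map $\mathcal J(z)=z+1/(2z)$ sends the circle $|z|=r$ onto $L_0=[-\sqrt2,\sqrt2]$, and its exterior conformally onto the complement of $L_0$. We have $\mathcal J(\alpha)=A$ and $\mathcal J(1)=3/2$.

The functions $a_1$ and $a_2$ are continuous, $a_1$ is decreasing and $a_2$ is increasing. At $c=\sqrt2$ we have $a_2=0<a_1$. At $c=A$ we have $a_1=\log(1/\alpha)$ and $a_2=\log(\alpha/r)$, so $d\,a_1<2s\,a_2$ because $\alpha>\alpha_*$. This gives the unique solution $c$. For this value, $\beta(a_1+a_2)=a_1$.

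\medskip
\textbf{A potential.} Let $L_1=[-A,-c]\cup[c,A]$. Let $\Phi$ be the square root of
\[
\frac{w^2-c^2}{(w^2-2)(w^2-A^2)}
\]
which is holomorphic off $L_0\cup L_1$ and equivalent to $1/w$ at infinity. It equals $\phi_c$ on $(\sqrt2,c)$ and on $(A,\infty)$. Its boundary values on $L_0\cup L_1$ are $-\mathrm i\phi_c$ from above and $\mathrm i\phi_c$ from below. By Cauchy's formula, $\Phi(w)=\int(w-x)^{-1}\sigma(dx)$, where $\sigma$ has density $\phi_c/\pi$ on $L_0\cup L_1$. Letting $w\to\infty$ shows that $\sigma$ has mass $1$.

The potential $\mathcal U(w)=\int\log|w-x|\,\sigma(dx)$ is even, continuous on $\mathbb C$ and harmonic off $L_0\cup L_1$. Its derivative along the real axis is $\re\Phi$. Hence $u=\mathcal U-\mathcal U(3/2)$ satisfies:
\begin{equation}\label{eq:levels}
u=-a_1-a_2\ \text{ on }L_0,\qquad u=-a_1\ \text{ on }L_1,\qquad u\le-a_1\ \text{ on }[-A,A].
\end{equation}

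\textbf{Lower bound.} Let $p\in\Pi_n$. The function $n^{-1}\log|p|-u\circ\mathcal J$ is subharmonic on $\{|z|>r;\ \mathcal J(z)\notin L_1\}$, bounded above near infinity, and zero at $1$. The boundary of this domain consists of the circle $|z|=r$ and two subintervals of $\Lambda$. By the maximum principle and \eqref{eq:levels}, either $\|p\|_{D_r}\ge\mathrm e^{-n(a_1+a_2)}$ or $\|p\|_\Lambda\ge\mathrm e^{-na_1}$. So $t_n\ge\mathrm e^{-na_1}$.

\medskip
\textbf{Upper bound.} Let $q_n$ be the polynomial of degree $n$ whose zeros are the quantiles of $\sigma$ of orders $j/n$, $1\le j\le n$, normalized by $q_n(3/2)=1$. By (P4) and \eqref{eq:levels}:
\[
\|q_n\|_{L_0}\le\mathrm e^{-n(a_1+a_2)+o(n)}\quad\text{and}\quad\|q_n\|_{[-A,A]}\le\mathrm e^{-na_1+o(n)}.
\]
The Laurent polynomial $q_n\circ\mathcal J$ is invariant under $z\mapsto1/(2z)$. So there is a real polynomial $p$ of degree $n$ such that:
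\[
q_n(\mathcal J(z))=p(z)+p(1/(2z)).
\]
Parseval's identity on $|z|=r$ gives $\|p\|_\circ\le\|q_n\|_{L_0}$, and thus $\|p\|_{D_r}\le\mathrm e^{-n(a_1+a_2)+o(n)}$. For $|z|\ge r$ we have $|p(z)-q_n(\mathcal J(z))|\le\|p\|_{D_r}$. Hence $p(1)\to1$ and $\|p\|_\Lambda\le\mathrm e^{-na_1+o(n)}$. Using $p/p(1)$, we get $\theta\le\mathrm e^{-a_1}$.

The strict inequalities follow from Theorem \ref{thm:theta}, since an interval is not polar. \qed

\section{Proof of Theorem \ref{thm:adapt}}\label{sec:adapt}

\textbf{Upper bound in (i).} Let $\bar\alpha=\max(\alpha,\alpha_*)>r$. For $n\ge1$ we write:
\begin{equation}\label{eq:three}
S_n(f_h)-\mu(0)=\big(\langle\mu,f_h\rangle-\mu(0)\big)+\Delta_n(f_h)+S_{n-1}(\cq\tilde f_h).
\end{equation}
We apply either form of Assumption \ref{hyp:erg} to $\cq f_h$. By \eqref{eq:mart} and \eqref{eq:fh}, uniformly in $h$:
\begin{equation}\label{eq:slow}
\E[S_{n-1}(\cq\tilde f_h)^2]\le C\sum_{j<n}2^{-j}\bar\alpha^{2(n-j)}\le C\bar\alpha^{2n}.
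\end{equation}
Moreover $\E[\Delta_n(f_h)^2]\le C2^{-n}h^{-d}$. For $h=2^{-n/(2s+d)}$, the risk is thus at most $C\bar\alpha^n$.

\medskip
\textbf{Proof of (ii).} Assumption \ref{hyp:reg} implies $\mu(0)\le M$. Call $j\in\{0,\dots,J\}$ \emph{bad} if the $j$-th interval does not contain $\mu(0)$. Let $j^*$ be the largest bad index, with $j^*=-1$ if there is none. If $j^*<J$, then $\widehat\mu_n^{\rm ad}$ and $\mu(0)$ both lie in the interval of index $j^*+1$. If $j^*=J$, the error is at most $M\le C\sigma_J$. Therefore:
\[
\E|\widehat\mu_n^{\rm ad}-\mu(0)|\le C\sigma_0+C\sum_{j=0}^J\sigma_j\,\PP(j\text{ is bad}).
\]

Let $h=2^{-j/d}$. The summands of $\Delta_n(f_h)$ and their conditional variances are bounded by $C_12^j$, where $C_1$ depends only on $M$, $K$ and $d$. Since $\sigma_j\le A_0$, Bernstein's inequality gives, for $A_0$ large:
\[
\PP(|\Delta_n(f_h)|>\sigma_j)\le2\exp\Big(-\frac{nA_0^2}{4C_1(1+A_0)}\Big)\le2^{1-n}.
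\]
Together with \eqref{eq:three} and \eqref{eq:slow}, this yields:
\[
\PP(j\text{ is bad})\le\mathbf 1_{\{C2^{-js/d}>\sigma_j\}}+2^{1-n}+\min\big(1,C\bar\alpha^{2n}\sigma_j^{-2}\big).
\]
We multiply by $\sigma_j$ and sum. As $(\sigma_j)$ is geometric, the three terms contribute at most $C(n2^{-n})^{s/(2s+d)}$, $C2^{-n}$ and $C\bar\alpha^n$.

\medskip
\textbf{Proof of (iii).} Let $\varphi\in\ch(s,L)$ be a compactly supported density with $\varphi\le1$ and $\varphi(0)>0$. Let $(\varphi_k,k\ge-1)$ be translates of $\varphi$ with disjoint supports, with $\varphi_0=\varphi$. Say that $x$ has age $k\ge1$ if it lies in the support of $\varphi_k$, and age $0$ otherwise. For bits $(\omega_k,k\ge0)$ and $x$ of age $k$, let $\cq(x,\cdot)$ have density:
\[
\alpha\varphi_{k+1}+(1-\alpha)\big(\omega_k\varphi_0+(1-\omega_k)\varphi_{-1}\big).
\]
Take $\cp(x,\cdot)=\cq(x,\cdot)^{\otimes2}$, and let $\nu$ have density $\varphi_{-1}$.

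Two copies of the chain with kernel $\cq$ can be coupled so that they return to age $0$ together and coincide one step later. Hence $\|\cq^k\tilde f\|_\infty\le2\alpha^{k-1}\|f\|_\infty$. The invariant density is a convex combination of the $\varphi_k$, so the chain belongs to $\ce_\infty(\alpha)$. Under $\mu$, the age $k$ has probability $(1-\alpha)\alpha^k$, which gives:
\[
\mu(0)=(1-\alpha)^2\varphi(0)\sum_{k\ge0}\omega_k\alpha^k.
\]

The ages in generation $j$ are at most $j$. So the law of $(X_u,u\in\T_n)$ does not depend on $\omega_n$. With independent uniform bits, every estimator therefore has error at least $(1-\alpha)^2\varphi(0)\alpha^n/2$ with probability at least $1/2$. Fatou's lemma and Fubini's theorem give (iii).

\medskip
\textbf{Lower bound in (i).} For $p\in\Pi_n$, the Cauchy--Schwarz inequality gives $\|p\|_\circ\ge r^{n+1}$, and \eqref{eq:growth} gives $\|p\|_{D_\alpha}\ge\alpha^n$. Since $\cm(D_\alpha)\subset\ce_2(\alpha)$, Theorem \ref{thm:minimax} settles the case of $\ce_2(\alpha)$.

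For $\ce_\infty(\alpha)$, the proof of (iii) gives the lower bound $c\alpha^n$. The chains of Proposition \ref{prop:prior} for $\Lambda=\{0\}$ have independent traits, so they belong to $\ce_\infty(\alpha)$. They give the lower bound $c\alpha_*^n$. \qed

\section{Appendix}

We use the following classical facts. For (P1)--(P3) and (P5), see \cite[Sections 3.6, 4.4 and 5.5]{Ran}. Fact (P4) follows from the principle of descent \cite[Theorem I.6.8]{ST}. For a non-polar compact set $E\subset\mathbb C$, let $\Omega$ be the unbounded component of its complement, and $g_E$ the Green function of $\Omega$ with pole at infinity.
\begin{enumerate}[(P1)]
\item The function $g_E$ is positive and harmonic on $\Omega$, and it tends to $0$ at every point of $\partial\Omega$ outside a polar set. It does not increase when $E$ is enlarged, and $g_{D_\rho}(z)=\log(|z|/\rho)$.
\item Let $1\in\Omega$. The minimum of $\|p\|_E^{1/n}$, over the polynomials of degree at most $n$ with $p(1)=1$, is at least $\mathrm e^{-g_E(1)}$ and converges to this value.
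\item Removing a relatively closed polar set from a domain leaves it connected.
\item Let $q_n$ be monic of degree $n$, with zeros in a fixed compact set and with empirical measure of zeros converging weakly to $\sigma$. Then, for every compact set $F$, $\limsup n^{-1}\log\|q_n\|_F\le\max_{w\in F}\int\log|w-x|\,\sigma(dx)$.
\item If $F$ is non-empty, compact and polar, there are monic polynomials $q_l$ of degree $l$, with zeros in $F$, such that $\|q_l\|_F^{1/l}\to0$.
\end{enumerate}
Taking the real parts of the coefficients of a polynomial does not increase its supremum on a set invariant under conjugation. For such sets, (P2) thus holds with real polynomials.

\begin{lem}\label{lem:polar}
Let $\alpha<1$ and $B=2/(1-\alpha)$. Let $F\subset D_\alpha$ be compact, polar and invariant under conjugation. For every $\delta>0$ there are $l\ge1$ and $g\in\Pi_l$ with $|g|_1\le B^l$ and $|g|<\delta^l$ on $F$.
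\end{lem}

\begin{proof}
If $F$ is empty, take $g=1$. Otherwise the polynomials of (P5) satisfy $|q_l|_1\le2^l$ and $|q_l(1)|\ge(1-\alpha)^l$. Take the real parts of the coefficients of $q_l/q_l(1)$, with $l$ large.
\end{proof}

\end{document}
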